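\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Tight Bounds for Bayesian Clock Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much welfare a clock auction must lose when values are drawn independently from known distributions and the feasibility constraint is downward closed. With $k$ maximal feasible sets the worst-case ratio is $\Theta(\log\log k/\log\log\log k)$, and with $n$ bidders it is $\Theta(\log n/\log\log n)$. The upper bound improves the $O(\log\log k)$ guarantee of Feldman, Gkatzelis, Gravin and Schoepflin and needs only one price per bidder. The lower bound holds for every adaptive, randomized clock auction, even with identically distributed values. It shows that no clock auction achieves a constant factor, a question left open by that work. As an application of the same level-by-level comparison, we show that monotone hazard rates remove the loss: a deterministic clock auction then earns at least $1/12$ of the optimal welfare under every downward-closed constraint. Consequences for revenue and for prior-free auctions are also given.
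\end{abstract}

\section{Literature Review and Summary of Contributions}

Ascending auctions were in use long before \citet{vickrey} analyzed them. Their modern form is the deferred-acceptance clock auction that \citet{MS} developed for the reallocation of radio spectrum. Each bidder watches a personal price rise and decides only when to leave, which makes the auction obviously strategy-proof in the sense of \citet{Li}. This simplicity has a cost, because the seller can learn that a value is high only by taking the risk of losing the bidder. The first question is how much welfare this costs. The second is how elaborate the clock has to be to lose no more than necessary.

For deterministic auctions without priors, \citet{DGR} rule out a constant approximation even with two maximal feasible sets, and \citet{CGS} obtain a ratio of $O(\log n)$ for every downward-closed constraint on $n$ bidders. \citet{FGGS} show that priors or randomization help. They obtain $O(\log\log k)$, where $k$ is the number of maximal feasible sets, in three models that range from full knowledge of the distributions to none. With full knowledge, one price per bidder suffices. Their work leaves open whether a constant ratio is possible. To our knowledge their guarantee is the best available, and lower bounds that grow with the instance have been known only for deterministic prior-free auctions and for restricted formats such as single-price auctions.

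We settle the Bayesian problem up to a constant factor. We improve the guarantee to $O(\log\log k/\log\log\log k)$ and prove that no clock auction does better. The lower bound carries over to randomized prior-free auctions and to revenue. We also give a constant ratio for distributions with monotone hazard rates.

Our starting point is the argument of \citet{GB} for multi-product pricing. They compare an ideal solution with a one-parameter family of prices at every level $q$, integrate against $dq/q$ to get the factor $1+\ln\rho$ for a price range $\rho$, and prove tightness with an equal-revenue population. Log-uniform prices also appear in \citet{BBM} and \citet{CTT}. We draw such a price independently for each bidder, which lowers the factor to about $\ln\rho/\ln\ln\rho$. For the lower bound we hide an equal-revenue population inside the feasible sets. Harmonic values of this kind already drive the example of \citet{DGR}.

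Several other tools are borrowed. The split of values into low, middle and high ranges is in the spirit of \citet{FGGS}. Proposition~\ref{prop:regions} adapts the usual counting argument for samplers; see \citet{Zuck}. Section~\ref{sec:mhr} uses a planted model, as \citet{MNSZ} do for the spread lemma, and bounds a selection bias by mutual information, as in \citet{RZ}.

\section{Single Price versus Optimal Allocation}\label{sec:single}

A seller faces bidders $N:=\{1,\ldots,n\}$ and may serve any set in a known downward-closed family $\cF$ with $k$ maximal sets. Bidders who can never be served are discarded, so all singletons are feasible. Bidder $i$ has a private value $v_i\ge0$ for being served. For $x\in\mathbb{R}^n_+$ let $\Phi(x):=\max_{S\in\cF}\sum_{i\in S}x_i$. The optimal welfare is $\bar\cW:=\E\,\Phi(v)$.

In a \emph{clock auction} all bidders start active at price zero. At each step the seller raises the price of an active bidder, who stays if her value is at least the new price and otherwise leaves for good. The seller eventually stops and serves a feasible set of active bidders at their current prices. Her decisions may be random and may depend on all earlier answers, and we place no limit on computation. A \emph{single-price} auction makes one offer to each bidder, with all prices fixed in advance, and then selects among those who stay. Let $\cW^*$ and $\cW^s$ be the suprema of the expected welfare over clock auctions and over deterministic single-price auctions. Then $\cW^s\le\cW^*\le\bar\cW$.

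\medskip
\noindent{\bf Preview of the results}: For $\rho>1$ let $\beta(\rho)$ be the unique solution $\beta>1$ of
$$(\beta-1)\ln\beta=\ln\rho,$$
so that $\beta(\rho)\sim\ln\rho/\ln\ln\rho$ as $\rho\to\infty$. If all values lie within a factor $\rho$ of each other, then $\bar\cW\le\beta(\rho)\cW^s$. For arbitrary values and $k\ge2$, we have $\bar\cW\le(2\beta(4\ln k)+8)\cW^s$. Both bounds are tight up to a constant, even when $\cW^s$ is replaced by $\cW^*$.

\medskip
\noindent{\bf Assumption 0 (A0)}: The values are independent, have finite means, and have distributions known to the seller.
\medskip

Fix $\tau>0$ and $\rho>1$, and let $u_i:=v_i\one\{\tau\le v_i\le\rho\tau\}$. Our first result bounds the welfare that comes from this range.

\begin{thm}\label{thm:window}
Under A0, $\E\,\Phi(u)\le\beta(\rho)\,\cW^s$.
\end{thm}

\begin{proof}
Write $\beta=\beta(\rho)$ and note that $\ln(\rho\beta)=\beta\ln\beta$. Offer bidder $i$ an independent price $P_i$ with density $1/(p\,\beta\ln\beta)$ on $[\tau/\beta,\rho\tau]$. If she stays, let $Y_i$ be her expected value given $P_i$ and the fact that $v_i\ge P_i$. If she leaves, let $Y_i:=0$. Serve a feasible set of active bidders that maximizes the sum of the $Y_i$. The $Y_i$ are independent and the expected welfare is $\E\,\Phi(Y)$. Averaging over the prices shows that $\E\,\Phi(Y)\le\cW^s$.

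For $c\ge0$ define
$$G_i(c):=\E(u_i-c)^+\qquad\text{and}\qquad H_i(c):=\E(\beta Y_i-c)^+.$$
We claim that $G_i(c)\le H_i(c)$. Let $B$ be the event that $\tau\le v_i\le\rho\tau$ and $v_i\ge c$. Then
\begin{align*}
H_i(c)&\ge\E\big[(\beta Y_i-c)\one\{c/\beta\le P_i\le v_i\}\big]\\
&=\E\big[(\beta v_i-c)\one\{c/\beta\le P_i\le v_i\}\big]\\
&\ge\E\Big[(\beta v_i-c)\one_B\int_{v_i/\beta}^{v_i}\frac{dp}{p\,\beta\ln\beta}\Big]\\
&=\E\big[(v_i-c/\beta)\one_B\big]\ \ge\ G_i(c).
\end{align*}
The first equality is the definition of $Y_i$. The next inequality holds because the integrand is non-negative and because, on $B$, the interval $[v_i/\beta,v_i]$ lies both in $[c/\beta,v_i]$ and in the support of $P_i$.

Now fix all coordinates of $x$ except $x_i$. Let $a$ be the largest weight of a feasible set that omits $i$. Let $a'$ be the largest weight of $S\setminus\{i\}$ over feasible sets $S$ that contain $i$. Downward closure gives $a'\le a$, so
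$$\Phi(x)=\max(a,a'+x_i)=a+(x_i-c)^+\qquad\text{with } c=a-a'\ge0.$$
By independence and the claim, replacing $u_i$ with $\beta Y_i$ one coordinate at a time never lowers the expectation of $\Phi$. Hence $\E\,\Phi(u)\le\E\,\Phi(\beta Y)\le\beta\cW^s$.
\end{proof}

The gain over $1+\ln\rho$ has a simple source. A bidder is useful not only when her price is close to her value, but whenever it falls in a range of logarithmic length $\ln\beta$ below her value.

\begin{cor}\label{cor:k}
Under A0 and for $k\ge2$, $\bar\cW\le(2\beta(4\ln k)+8)\,\cW^s$. In particular $\bar\cW/\cW^s$ is $O(\log\log k/\log\log\log k)$ and, since $k\le2^n$, also $O(\log n/\log\log n)$.
\end{cor}

\begin{proof}
We may assume $\bar\cW>0$. Take $\tau:=\bar\cW/(2\ln k)$ and $\rho:=4\ln k$, so that $\rho\tau=2\bar\cW$. Write $v=u^-+u+u^+$, where $u^-$ keeps the values below $\tau$ and $u^+$ keeps those above $2\bar\cW$. Then $\bar\cW\le\E\,\Phi(u^-)+\E\,\Phi(u)+\E\,\Phi(u^+)$.

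For the low values, use $e^z\le1+(e-1)z$ on $[0,1]$ and Jensen's inequality. With $S$ ranging over the maximal sets,
$$\E\,\Phi(u^-)\le\tau\ln\sum_S\E\exp\Big(\sum_{i\in S}u_i^-/\tau\Big)\le\tau\ln k+(e-1)\max_S\sum_{i\in S}\E v_i .$$
The last maximum is the welfare of an auction with zero prices, so $\E\,\Phi(u^-)\le\bar\cW/2+(e-1)\cW^s$.

For the high values, offer $2\bar\cW$ to everyone and serve the lowest-numbered bidder who stays. Since $\max_iv_i\le\Phi(v)$, Markov's inequality shows that everyone leaves with probability at least $1/2$. By independence this auction earns at least $\frac12\sum_i\E u_i^+$, so $\E\,\Phi(u^+)\le2\cW^s$.

Adding these bounds to Theorem~\ref{thm:window} gives $\bar\cW/2\le(\beta(\rho)+e+1)\cW^s$.
\end{proof}

\section{Adaptive Clocks and Tightness of the Bounds}\label{sec:lower}

An adaptive clock can raise a few prices, study the answers, and then decide whom to protect from further increases. We show that in the worst case this improves on Section~\ref{sec:single} by at most a constant factor.

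\begin{thm}\label{thm:lower}
For every sufficiently large integer $L$ there is an instance with $n=L^{8L+4}$ bidders, $\ln\ln k\le5L\ln L$, and independent, identically distributed values in $[1,L^{4L}]$, such that $\bar\cW\ge(L/60)\,\cW^*$.
\end{thm}

The instance has $L$ value scales that contribute equally to the optimum. The bidders served at one scale determine the region from which the next lower scale may be served. That region behaves like a random sample, so a search for high values drives away a proportional share of the lower values in it.

\medskip
\noindent{\bf Values}: Let $C:=L^4$, $\epsilon:=1/L$, $V:=C^{L+1}$, and
$$M_j:=C^{L+1-j},\qquad n_j:=C^{L+1+j},\qquad n:=n_L .$$
Bidder $i$ has independent coins $\xi_{i1},\ldots,\xi_{iL}$, each equal to one with probability $C^{-2}$ and to zero otherwise. Her level $\ell_i$ is the length of her initial run of ones, and $v_i:=C^{\ell_i}$. Let $N_j:=\{i:\ell_i\ge j\}$. A set of $n_j$ bidders contains $M_j$ members of $N_j$ on average, and $M_jC^j=V$ for every $j$. This is the equal-revenue structure.

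\medskip
\noindent{\bf Feasible sets}: We build a rooted tree in which a node $\sigma$ of rank $j$ carries a \emph{region} $R(\sigma)$, an ordered list of $n_j$ bidders. The root has rank $L$ and region $N$. A node $\sigma$ of rank $j\ge1$ has one child of rank $j-1$ for each set of $M_j$ positions in $\{1,\ldots,n_j\}$. For such a child $\sigma'$, let $A(\sigma')$ be the set of bidders at those positions of $R(\sigma)$. The region $R(\sigma')$ is formed by cutting $R(\sigma)$ into $n_{j-1}$ consecutive blocks of $C$ bidders and keeping one bidder from each block. Proposition~\ref{prop:regions} will say which ones to keep.

A \emph{chain} is a path $\sigma_L,\ldots,\sigma_0$ from the root to a leaf. Along a chain write $R_j:=R(\sigma_j)$ and $A_j:=A(\sigma_{j-1})$, so that $A_j\cup R_{j-1}\subseteq R_j$. A set is feasible if it is contained in $A_1\cup\cdots\cup A_L$ for some chain.

The number $K_j$ of nodes of rank $j$ is at most $n^{2M_{j+1}}$. Thus $k\le K_0\le n^{2C^L}$, which gives $\ln\ln k\le5L\ln L$ for large $L$. For large $L$ we also have $20\ln n\le L^2$. Since $\epsilon^2M_j=L^2M_{j+1}$, it follows that
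\begin{equation}\label{eq:union}
K_j\exp(-\epsilon^2M_j)\le n^{-18},\qquad 0\le j\le L.
\end{equation}

\noindent{\bf Questions}: Putting \emph{question $j$} to bidder $i$ means revealing $\xi_{ij}$. This is allowed only after she has passed questions $1,\ldots,j-1$, and she leaves if the coin is zero. Every clock auction can be simulated by questions. For an offer $p\le C^L$, ask the outstanding questions up to the least $j$ with $C^j\ge p$, stopping at the first failure. An offer above $C^L$ is refused and needs no question. After fixing the seller's random bits, it is therefore enough to study a deterministic strategy that asks $T\le nL$ questions, where $T$ depends on the answers, and then serves a feasible set of bidders who failed none.

A \emph{record} is a vector $z\in\{0,\ldots,L\}^N$, and it defines the sets $E_j:=\{i:z_i\ge j\}$. The record $z(t)$ counts the questions put to each bidder during the first $t$ steps, and it stays constant after time $T$. Its sets satisfy
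\begin{equation}\label{eq:nested}
E_{j+1}(t)\subseteq E_j(t)\cap N_j ,\qquad E_{L+1}(t)=\emptyset .
\end{equation}
A node $\sigma'$ of rank $j-1$ with parent $\sigma$ is \emph{deficient} for a record if
$$|R(\sigma')\cap E_j|<(1-\epsilon)\frac{|R(\sigma)\cap E_j|}{C}-\epsilon M_{j-1}.$$
In words, its region has been spared from question $j$. A node is \emph{flagged} if it or one of its descendants is deficient. The next two propositions are proved in the Appendix. The first says that the seller can spare only a few regions at once.

\begin{prop}\label{prop:regions}
The regions can be chosen so that, for every record and every rank below $L$, at most $n$ nodes of that rank are flagged.
\end{prop}

We fix such a choice from now on.

\begin{prop}\label{prop:typical}
For every deterministic strategy, the following hold together with probability at least $1-1/n$.
\begin{itemize}
\item[P1] Every region $R$ of rank $j$ has $|R\cap N_j|\le2M_j$. If $j\ge1$, it contains at least $M_j/2$ bidders of level exactly $j$.
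\item[P2] For every region $R$ of rank $j\ge1$ and every time $t$,
$$|R\cap E_j(t)\cap N_j|\le(1+\epsilon)\frac{|R\cap E_j(t)|}{C^2}+\epsilon M_j .$$
\item[P3] For every $j\ge1$, every time $t$ and every node $\sigma$ of rank $j-1$ that is flagged for $z(t)$, at most $\epsilon M_j$ bidders of $(A(\sigma)\cup R(\sigma))\cap N_j$ lie outside $E_j(t)$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Under P1 we can descend the tree, each time choosing $A_j$ to contain at least $M_j/2$ bidders of level exactly $j$. These bidders are distinct for different $j$, so
$$\bar\cW\ge(1-1/n)LV/2.$$

Now fix a strategy. Let $S$ be the set it serves and let $r_i$ be the number of questions that bidder $i$ passed. Given the answers, an active bidder has expected value at most $\sum_{s\ge0}C^{r_i+s}C^{-2s}\le2C^{r_i}$. The expected welfare is thus at most $2\,\E Q$, where $Q:=\sum_{i\in S}C^{r_i}$. We will show that $Q\le12V$ whenever P1--P3 hold.

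Take a chain with $S\subseteq A_1\cup\cdots\cup A_L$, and assign to each $i\in S$ an index $s$ with $i\in A_s$. The bidders with $r_i<s$ contribute at most $\sum_sM_sC^{s-1}=LV/C\le V$ to $Q$. A bidder with $r_i=j\ge s$ belongs to $A_j\cup R_{j-1}$. Let $X_j$ be the number of bidders in $A_j\cup R_{j-1}$ who end the auction active, having passed exactly $j$ questions. Then
\begin{equation}\label{eq:Q}
Q\le V+V\sum_{j=1}^L\frac{X_j}{M_j}.
\end{equation}

For $0\le j\le L$ define
$$D_j(t):=|R_j\cap E_{j+1}(t)|/M_j.$$
Each $D_j$ is non-decreasing in $t$. We have $D_L=0$, and $D_0\le1$ because $|R_0|=M_0$. By \eqref{eq:nested} and P1, $D_j\le2$.

For $j\ge1$ let $t_j$ be the largest $t\le T$ such that none of $\sigma_{j-1},\ldots,\sigma_0$ is deficient for any of $z(0),\ldots,z(t)$. No node is deficient for $z(0)$, so $t_j$ exists. The list of nodes grows with $j$, so $t_1\ge t_2\ge\cdots\ge t_L$.

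We split the bidders counted by $X_j$ according to when they received question $j$. Suppose first that $t_j<T$. At most one bidder received it at time $t_j+1$. The node $\sigma_{j-1}$ is flagged for $z(t_j+1)$, so by P3 at most $\epsilon M_j$ of the counted bidders received it later. If $t_j=T$, both of these groups are empty. The remaining bidders lie in $R_j\cap E_j(t_j)\cap N_j$, and they never received question $j+1$. By \eqref{eq:nested}, their number is at most
$$|R_j\cap E_j(t_j)\cap N_j|-M_jD_j(t_j).$$

To bound the first term, put $y:=|R_j\cap E_j(t_j)|/(C^2M_j)$. The node $\sigma_{j-1}$ is not deficient at time $t_j$, and $M_{j-1}=CM_j$. Hence
$$(1-\epsilon)y\le D_{j-1}(t_j)+\epsilon,$$
and in particular $y\le3$. By P2,
$$\frac{|R_j\cap E_j(t_j)\cap N_j|}{M_j}\le(1-\epsilon)y+2\epsilon y+\epsilon\le D_{j-1}(t_j)+8\epsilon .$$
Adding the three groups and using $1/M_j\le\epsilon$ gives
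$$\frac{X_j}{M_j}\le D_{j-1}(t_j)-D_j(t_j)+10\epsilon .$$
Summing over $j$,
$$\sum_{j=1}^L\frac{X_j}{M_j}\le D_0(t_1)+\sum_{j=1}^{L-1}\big[D_j(t_{j+1})-D_j(t_j)\big]+10\le11,$$
because $t_{j+1}\le t_j$ makes every bracket non-positive. With \eqref{eq:Q} this proves $Q\le12V$.

In all cases $Q\le|S|\,C^L\le2M_1C^L\le n$. Therefore $\E Q\le12V+1\le13V$ and $\cW^*\le26V$. Comparing this with the lower bound on $\bar\cW$ completes the proof.
\end{proof}

\begin{cor}\label{cor:tight}
Under A0, the supremum of $\bar\cW/\cW^*$ has the following orders.
\begin{itemize}
\item[(i)] Over instances with at most $k$ maximal sets: $\Theta(\log\log k/\log\log\log k)$.
\item[(ii)] Over instances with at most $n$ bidders: $\Theta(\log n/\log\log n)$.
\item[(iii)] Over instances with values in $[1,\rho]$: $\Theta(\log\rho/\log\log\rho)$.
\end{itemize}
Deterministic single-price auctions attain all three orders.
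\end{cor}

\begin{proof}
The upper bounds are Corollary~\ref{cor:k} and Theorem~\ref{thm:window}. For the lower bounds, apply Theorem~\ref{thm:lower} with the largest $L$ that satisfies $5L\ln L\le\ln\ln k$, $L^{8L+4}\le n$ or $L^{4L}\le\rho$, respectively.
\end{proof}

\section{Applications}\label{sec:app}

We now apply these ideas to light-tailed values, to revenue, and to sellers who have no prior.

\subsection{Monotone Hazard Rates}\label{sec:mhr}

The distribution in Theorem~\ref{thm:lower} has a polynomially decaying tail. Under the following standard condition the loss is bounded by a constant.

\medskip
\noindent{\bf Assumption 1 (A1)}: $v_i=\phi_i(s_i)$, where the $s_i$ are independent standard exponential variables and each $\phi_i:[0,\infty)\to[0,\infty)$ is continuous, strictly increasing and concave.
\medskip

Here $\phi_i$ is the inverse of the cumulative hazard function, so A1 says that $v_i$ is atomless and has a non-decreasing hazard rate.

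In this subsection let $\ell_i:=\lfloor s_i/\ln2\rfloor$, $w_{ij}:=\phi_i(j\ln2)$ and $\delta_{ij}:=w_{ij}-w_{i,j-1}$. The \emph{increments} $\delta_{ij}$ are non-increasing in $j$, and the median $m_i:=w_{i1}$ is at least $\delta_{i1}$. Question $j$ now raises the price of bidder $i$ to $w_{ij}$. If she has passed her earlier questions, she passes this one with probability $1/2$, whatever the other bidders have answered. As before, $r_i$ counts the questions she has passed.

The auction maintains a distribution $\mu$ on $\cF$. Initially $\mu$ is the law of an optimal set $S^*(v)$. Let $x_i:=\mu\{S:i\in S\}$, and call bidder $i$ \emph{eligible} if $0<x_i\le1/2$. While some bidder is eligible, the seller questions an eligible bidder $i$ whose next increment $\delta_{i,r_i+1}$ is largest. She then multiplies each probability $\mu(S)$ by the following factor:
$$\begin{array}{c|cc}
 & i\in S & i\notin S\\ \hline
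\text{bidder $i$ stays} & 2 & (1-2x_i)/(1-x_i)\\
\text{bidder $i$ leaves} & 0 & 1/(1-x_i)
\end{array}$$
After either answer $\mu$ is again a probability distribution, supported on sets of active bidders. There are at most $\sum_i(\ell_i+1)$ questions, so the auction ends almost surely. The seller then serves a set in the support of $\mu$ with the largest conditional expected welfare.

\begin{thm}\label{thm:mhr}
Under A0 and A1, this deterministic clock auction has expected welfare at least $\bar\cW/12$ for every downward-closed $\cF$.
\end{thm}

\begin{proof}
It suffices to bound the welfare $\cW$ obtained by serving a random set $S$ drawn from the final $\mu$.

The pair formed by $S$ and the answers can also be generated in the opposite order. Draw $S$ from the law of $S^*$. When bidder $i$ is questioned, let her stay surely if $i\in S$, and with probability $q:=(1/2-x_i)/(1-x_i)$ otherwise. By induction and Bayes' rule, $\mu$ is the posterior law of $S$ at every step, and each answer is a fair coin given the earlier ones. The answers therefore have their true law. In particular, $S$ has the law of $S^*$.

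For $\lambda>0$ let $c_i(\lambda):=|\{j:\delta_{ij}>\lambda\}|$. With $r_i$ denoting the final counts, define
$$G(\lambda):=\E\sum_{i\in S^*}\min(\ell_i,c_i(\lambda)),\qquad H(\lambda):=\E\sum_{i\in S}\min(r_i,c_i(\lambda)),$$
and let $\bar m:=\E\sum_{i\in S}m_i$. Concavity gives $v_i\le w_{i,\ell_i+1}\le m_i+\sum_{j\le\ell_i}\delta_{ij}$. A served bidder has value at least $\sum_{j\le r_i}\delta_{ij}$. Her conditional expected value is also at least $\E v_i$, and $\E v_i\ge m_i\,\E\min(s_i/\ln2,1)=m_i/(2\ln2)$. Consequently
\begin{equation}\label{eq:layers}
\bar\cW\le\bar m+\int_0^\infty G(\lambda)\,d\lambda,\qquad\int_0^\infty H(\lambda)\,d\lambda\le\cW,\qquad\bar m\le(2\ln2)\,\cW .
\end{equation}

We compare $G$ and $H$ at a fixed $\lambda$. Let $Z$ be the history up to the first time at which no eligible bidder has a next increment above $\lambda$. Every question in $Z$ has increment above $\lambda$, so the expected number of them put to members of $S$ is at most $H(\lambda)$.

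Measure information in bits, and let $h$ be the binary entropy function. Given the past, an answer of bidder $i$ carries information $1-(1-x_i)h(q)$ about $S$. Since $h(q)\ge2q$ on $[0,1/2]$, this is at most $2x_i$, which is twice the conditional probability that the question is put to a member of $S$. The chain rule yields $I(S;Z)\le2H(\lambda)$.

Next draw a vector $\ell^*$ from the conditional law of $\ell$ given $S^*=S$, independently of the answers given $S$. Then $(S,\ell^*)$ has the law of $(S^*,\ell)$, and the data processing inequality gives $I(\ell^*;Z)\le2H(\lambda)$.

Let $B$ be the set of bidders with $\delta_{i1}>\lambda$ and with $x_i>1/2$ at the end of $Z$. Consider $i\in S\setminus B$. Either $c_i(\lambda)=0$, or $i$ is almost surely eligible at the end of $Z$ and so has passed at least $c_i(\lambda)$ questions. In both cases $\min(r_i,c_i(\lambda))=c_i(\lambda)$. It follows that
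$$G(\lambda)\le H(\lambda)+\E\sum_{i\in B}\ell_i^* .$$

We use the variational inequality $\E_\nu g\le\mathrm{KL}(\nu\|\pi)+\log_2\E_\pi2^g$. Take $\pi$ to be the law of $\ell^*$, $\nu$ its conditional law given $Z$, and $g=\frac12\sum_{i\in B}\ell^*_i$. The set $B$ is determined by $Z$. Under $\pi$ the coordinates are independent, with $\E\,2^{\ell_i/2}=1/(2-\sqrt2)<2$. Averaging over $Z$,
$$\E\sum_{i\in B}\ell^*_i\le2I(\ell^*;Z)+2\,\E|B|\le4H(\lambda)+4\,\E|B\cap S|,$$
where the last step uses $x_i>1/2$ on $B$. Thus
$$G(\lambda)\le5H(\lambda)+4\,\E|\{i\in S:\delta_{i1}>\lambda\}| .$$
The last expectation integrates over $\lambda$ to $\E\sum_{i\in S}\delta_{i1}\le\bar m$. By \eqref{eq:layers},
$$\bar\cW\le5\cW+5\bar m\le5(1+2\ln2)\cW\le12\,\cW. \qedhere$$
\end{proof}

\subsection{Revenue}

Both the positive and the negative result have a counterpart for revenue. The first part below uses the familiar $1/e$ bound for monotone hazard rates; see \citet{DRY}.

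\begin{cor}
Under A0 and A1, some clock auction has expected revenue at least $\bar\cW/(12e)$. In the instance of Theorem~\ref{thm:lower}, every clock auction earns at most $120/L$ times the revenue of an optimal dominant-strategy mechanism.
\end{cor}

\begin{proof}
Run the auction of Theorem~\ref{thm:mhr} and make each selected bidder a last offer of $\phi_i(r_i\ln2+1)$. She accepts with probability $1/e$. By Jensen's inequality the offer is at least her conditional expected value, which proves the first claim.

For the second claim, allocate efficiently with a fixed tie-breaking rule, and charge each winner the lowest value $C^j$ at which she would still win. Truthful bidding is dominant. Given the other values and the fact that she wins, her expected value is at most $2C^j$, so the revenue is at least $\bar\cW/2$. The revenue of a clock auction is at most its welfare, which is at most $60\bar\cW/L$.
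\end{proof}

\subsection{Prior-Free Auctions}

A seller with no prior is judged on the worst value profile, with the expectation taken only over her own randomness.

\begin{cor}
The best worst-case ratio of a randomized prior-free clock auction is $\Omega(\log\log k/\log\log\log k)$ and $\Omega(\log n/\log\log n)$.
\end{cor}

\begin{proof}
Take the family $\cF$ of Theorem~\ref{thm:lower}. If an auction earns at least $\Phi(v)/\alpha$ in expectation on every profile $v$, then averaging over $v$ gives $\cW^*\ge\bar\cW/\alpha$. Hence $\alpha\ge L/60$, and we choose $L$ as in Corollary~\ref{cor:tight}.
\end{proof}

The prior-free guarantee of \citet{FGGS} is therefore optimal up to a factor $O(\log\log\log k)$.

\section{Conclusions and Future Research}

For independent values we have found the order of the welfare loss of clock auctions in terms of the number of bidders, the number of maximal sets, and the range of the values. One price per bidder attains this order, and monotone hazard rates reduce the loss to a constant. Two questions remain. Theorem~\ref{thm:window} uses the prior, so a gap of $O(\log\log\log k)$ is left for prior-free auctions. Our guarantees also ignore computation, and it would be useful to know when the auction of Theorem~\ref{thm:mhr} can be run efficiently from samples.

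\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:regions}]
Choose the position kept in each block uniformly at random, independently over all blocks and nodes. Fix a record.

Consider a node $\sigma'$ of rank $j-1$ with parent $\sigma$, and condition on the choices at its ancestors. Then $|R(\sigma')\cap E_j|$ is a sum of independent indicators with mean $a:=|R(\sigma)\cap E_j|/C$. If $a=0$, the node is not deficient. Otherwise the Chernoff bound shows that it is deficient with probability at most
$$\exp\Big(-\frac{\epsilon^2(a+M_{j-1})^2}{2a}\Big)\le\exp(-2\epsilon^2M_{j-1}).$$

Fix a rank $r<L$ and condition on the regions of all nodes of larger rank. Whether a node of rank $r$ is flagged depends only on the choices in its own subtree, so these events are independent. By \eqref{eq:union} their probabilities add up to at most
$$\sum_{s\le r}K_s\exp(-2\epsilon^2M_s)\le Ln^{-18}\le1.$$
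For independent events whose probabilities add up to at most one, the probability that $n$ or more occur is at most $1/n!$. There are $(L+1)^n$ records and $L$ ranks, and
$$\frac{L(L+1)^n}{n!}\le L\Big(\frac{e(L+1)}{n}\Big)^n<1.$$
Some choice of regions therefore works for all of them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:typical}]
The regions are now fixed, and the only randomness is in the coins. Any particular history is an event determined by the coins it reveals. Given the history, the other coins thus remain independent with their original law.

\emph{Property P1.} For a region $R$ of rank $j$, the count $|R\cap N_j|$ is binomial with mean $M_j$. It exceeds $2M_j$ with probability at most $e^{-M_j/3}$. The number of bidders in $R$ of level exactly $j$ is binomial with mean at least $3M_j/4$. It falls below $M_j/2$ with probability at most $e^{-M_j/24}$. Both bounds are at most $\exp(-\epsilon^2M_j)$, so by \eqref{eq:union} P1 fails with probability at most $2(L+1)n^{-18}$.

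\emph{Property P2.} Fix a region $R$ of rank $j\ge1$ and let
$$U_t:=\exp\Big(\epsilon\,|R\cap E_j(t)\cap N_j|-\epsilon(1+\epsilon)C^{-2}\,|R\cap E_j(t)|\Big).$$
This process changes only when question $j$ is put to some $i\in R$. It is then multiplied by $\exp(\epsilon\xi_{ij}-\epsilon(1+\epsilon)C^{-2})$, whose conditional mean is at most one because $e^\epsilon-1\le\epsilon(1+\epsilon)$. So $U_t$ is a non-negative supermartingale with $U_0=1$. By the maximal inequality, it ever reaches $\exp(\epsilon^2M_j)$ with probability at most $\exp(-\epsilon^2M_j)$. By \eqref{eq:union}, P2 fails with probability at most $Ln^{-18}$.

\emph{Property P3.} Fix $j\ge1$ and $t\in\{0,\ldots,nL\}$. Condition on the history up to time $t$ and on all coins $\xi_{is}$ with $s<j$. This determines $N_{j-1}$, the record $z(t)$, and the at most $n$ flagged nodes of rank $j-1$. The coins $\xi_{ij}$ with $i\notin E_j(t)$ remain independent with their original law.

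Let $\sigma$ be one of these flagged nodes, and suppose that $|R(\sigma)\cap N_{j-1}|\le2M_{j-1}$, as P1 requires. Then $(A(\sigma)\cup R(\sigma))\cap N_{j-1}$ has at most $M_j+2M_{j-1}\le3CM_j$ members. The number $X$ of them that lie in $N_j\setminus E_j(t)$ is binomial with mean at most $3M_j/C$. For large $L$,
$$\Pr[X\ge\epsilon M_j]\le e^{-\epsilon M_j}\,\E e^X\le\exp\big(6M_j/C-\epsilon M_j\big)\le\exp(-\epsilon^2M_j)\le n^{-18}.$$
We take a union bound over $j$, $t$ and the flagged nodes, which gives at most $L(nL+1)n\le n^4$ terms. The probability that P1 holds and P3 fails is thus at most $n^{-14}$.

The three failure probabilities add up to less than $1/n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Balcan et~al.(2008)]{BBM}
M.-F. Balcan, A.~Blum, and Y.~Mansour.
Item pricing for revenue maximization.
In \emph{ACM Conference on Electronic Commerce}, 2008.

\bibitem[Chawla et~al.(2019)]{CTT}
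S.~Chawla, Y.~Teng, and C.~Tzamos.
Buy-many mechanisms are not much better than item pricing.
In \emph{ACM Conference on Economics and Computation}, 2019.

\bibitem[Christodoulou et~al.(2022)]{CGS}
G.~Christodoulou, V.~Gkatzelis, and D.~Schoepflin.
Optimal deterministic clock auctions and beyond.
In \emph{Innovations in Theoretical Computer Science}, 2022.

\bibitem[Dhangwatnotai et~al.(2015)]{DRY}
P.~Dhangwatnotai, T.~Roughgarden, and Q.~Yan.
Revenue maximization with a single sample.
\emph{Games and Economic Behavior}, 91, 2015.

\bibitem[D\"utting et~al.(2017)]{DGR}
P.~D\"utting, V.~Gkatzelis, and T.~Roughgarden.
The performance of deferred-acceptance auctions.
\emph{Mathematics of Operations Research}, 42(4), 2017.

\bibitem[Feldman et~al.(2022)]{FGGS}
M.~Feldman, V.~Gkatzelis, N.~Gravin, and D.~Schoepflin.
Bayesian and randomized clock auctions.
In \emph{ACM Conference on Economics and Computation}, 2022.

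\bibitem[Gallego and Berbeglia(2021)]{GB}
G.~Gallego and G.~Berbeglia.
Bounds and heuristics for multi-product personalized pricing.
arXiv:2102.03038, 2021.

\bibitem[Li(2017)]{Li}
S.~Li.
Obviously strategy-proof mechanisms.
\emph{American Economic Review}, 107(11), 2017.

\bibitem[Milgrom and Segal(2020)]{MS}
P.~Milgrom and I.~Segal.
Clock auctions and radio spectrum reallocation.
\emph{Journal of Political Economy}, 128(1), 2020.

\bibitem[Mossel et~al.(2022)]{MNSZ}
E.~Mossel, J.~Niles-Weed, N.~Sun, and I.~Zadik.
A second moment proof of the spread lemma.
arXiv preprint, 2022.

\bibitem[Russo and Zou(2016)]{RZ}
D.~Russo and J.~Zou.
Controlling bias in adaptive data analysis using information theory.
In \emph{Artificial Intelligence and Statistics}, 2016.

\bibitem[Vickrey(1961)]{vickrey}
W.~Vickrey.
Counterspeculation, auctions, and competitive sealed tenders.
\emph{Journal of Finance}, 16(1), 1961.

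\bibitem[Zuckerman(1997)]{Zuck}
D.~Zuckerman.
Randomness-optimal oblivious sampling.
\emph{Random Structures and Algorithms}, 11(4), 1997.

\end{thebibliography}

\end{document}
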